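# The exact complexity of the Multiple Pattern Matching Problem for random strings is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite dictionary $D$, let $\Psi(D)$ be the least fraction of a long uniformly random text that must be read, on average, to find all occurrences of its words. The order of magnitude of $\Psi(D)$ is known for typical dictionaries, and Bassino, Rakotoarimalala and Sportiello proposed its determination for a given dictionary as the ideal goal of the theory. We prove that an exact determination is impossible. Over every alphabet of at least two letters, it is undecidable whether $\Psi(D)$ equals a given rational number, and whether a given finite-state algorithm is optimal. For some finite dictionaries $\Psi(D)$ is transcendental, and no finite-state algorithm is optimal. These results hold even when all words are long and $\Psi(D)$ is arbitrarily small. They follow from an exact formula for $\Psi$ on a family of dictionaries that encodes arbitrary products of integer matrices.

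## 1. The problem

### 1.1. Definition of the problem

Let $\Sigma=\{0,\dots,s-1\}$ with $s\ge2$, and let $D$ be a finite set of nonempty words. The *multiple pattern matching problem* asks for all occurrences of the words of $D$ in a text $\xi\in\Sigma^n$. An algorithm reads letters of $\xi$ adaptively, in any order, and pays one unit per letter. It may stop exactly when every placement of every word has either been contradicted by a letter read or been read in full.

Let $C_n(D)$ be the least expected cost on a uniformly random text. This sequence is superadditive, so
$$\Psi(D)=\lim_{n\to\infty}C_n(D)/n$$
exists. In the notation of [1], $\Phi(D)=\Psi(D)\ln s$. If the longest word has length $m_{\max}$, we can also cut the text into pieces of length $n\ge m_{\max}$ that overlap in $m_{\max}-1$ letters. Hence
$$\frac{C_n(D)}{n}\le\Psi(D)\le\frac{C_n(D)}{n-m_{\max}+1}.\tag{1}$$
In particular, $\Psi(D)$ can be approximated to any precision.

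A *finite-state algorithm* has a window of fixed width and a finite memory, which includes the letters already read in the window. At each step it either reads a new letter of the window, or moves the window one place to the right and reports the occurrences starting at the place left behind. Its *rate* is the limiting expected number of reads per text letter. Its states at the times of the moves form a finite Markov chain with rational data, so the rate is a computable rational number. We call the algorithm *optimal* if its rate is $\Psi(D)$.

By (1), $\Psi(D)$ is the infimum of these rational rates. One might hope that a wide enough window always attains it, or at least that the infimum can be identified exactly. Both hopes fail.

### 1.2. The result and its implications

Let $M_1,\dots,M_K$ be integer $d\times d$ matrices, with $d\ge2$. For a word $u$ over $\{1,\dots,K\}$, let $h(u)$ be the $(1,d)$ entry of $M_{u_1}\cdots M_{u_{|u|}}$.

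**Theorem 1.** *Given $s\ge2$, the matrices, and any integer $m$ above a computable threshold, one can compute*

- *a dictionary $D$ over $\Sigma$ whose words have lengths between $m$ and $4m$,*
- *a finite-state algorithm for $D$, of rate $\theta\le5/m$,*
- *rational numbers $c>0$ and $0<\lambda<1$,*

*such that*
$$\Psi(D)=\theta-c\sum_{u}\lambda^{|u|}\max\{h(u),0\}.\tag{2}$$

**Corollary 2.** *Fix any $s\ge2$.*

*(a) Given a finite dictionary $D$ and a rational $\theta$, it is undecidable whether $\Psi(D)=\theta$. More precisely, this problem is $\Pi_1$-complete. So is the problem of whether a given finite-state algorithm for $D$ is optimal.*

*(b) There is a finite dictionary $D$ for which $\Psi(D)$ is a Liouville number, hence transcendental. No finite-state algorithm for $D$ is optimal.*

*Both statements remain true if $\Psi(D)$ is required to be smaller than a prescribed positive number.*

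*Proof.* Consider the functions $u\mapsto\alpha M_{u_1}\cdots M_{u_{|u|}}\beta$, for integer matrices and integer vectors $\alpha,\beta$. They are closed under sums and pointwise products, by direct sums and Kronecker products [3]. They include the integer constants, the letter counts $|u|_a$, the functions $2^{|u|_a}$, and the indicators of regular languages. After adding an initial and a final coordinate, each of them agrees on nonempty words with a function $h$ as above. The empty word contributes nothing to (2).

(a) For an integer polynomial $P$ in $K-1$ variables, take
$$h(u)=1-P(|u|_1,\dots,|u|_{K-1})^2.$$
Then $\Psi(D)=\theta$ if and only if $P$ has no zero in the natural numbers. This question is $\Pi_1$-complete by the Davis–Putnam–Robinson–Matiyasevich theorem [11]. Membership in $\Pi_1$ follows from (1).

(b) Take $K=3$. Let $h(u)=1-(y-2^x)^2-(z-2^y)^2$ if $u$ consists of $x$ ones, then $y$ twos, then $z$ threes, and let $h(u)=0$ otherwise. The sum in (2) becomes
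$$\sum_{x\ge0}\lambda^{n_x},\qquad n_x=x+2^x+2^{2^x}.$$
Truncation after the term $x$ gives a rational approximation of $\Psi(D)$ with denominator $e^{\mathcal O(n_x)}$ and nonzero error $\mathcal O(\lambda^{n_{x+1}})$. Since $n_{x+1}/n_x\to\infty$, the number $\Psi(D)$ is a Liouville number.

For the last assertion, take $m$ large. ∎

For example, there is a binary dictionary with a finite-state algorithm that is optimal if and only if Goldbach's conjecture is true.

The lower bounds of [1, 14] go through *certificates*, the sets of positions whose letters determine the output. Let $\Psi_{\rm cert}(D)$ be the limit of the expected size of a smallest certificate, divided by $n$. This quantity behaves quite differently, as we show in the Appendix.

**Proposition 3.** *For every finite dictionary, $\Psi_{\rm cert}(D)$ is a rational number computable from $D$.*

Our construction uses many words, of different lengths. We leave open whether $\Psi(D)$ is always rational when $D$ is a single word, or when all its words have the same length.

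### 1.3. Previous results

**Typical dictionaries.** Knuth, Morris and Pratt [8] obtained the upper bound $\mathcal O((\log m)/m)$ for one word of length $m$, and Yao [14] proved it optimal for almost all words. Bassino, Rakotoarimalala and Sportiello [1] treated dictionaries with $r_m$ words of length $m$. They showed that the average and the maximum of $\Phi$ are of order $\max_m\ln(s\,m\,r_m)/m$, up to factors depending on $s$. They also single out the determination of $\Phi(D)$ for a given $D$ as their ideal goal.

**A given pattern.** The closest positive result is due to Didier [5]. For a given word and a given bound on the look-ahead, he proves that a fastest finite machine exists and can be computed. Didier and Tichit [6] compute such machines for short words. Corollary 2 shows that, for dictionaries, no such result survives the removal of the bound.

**Undecidability.** Many problems on probabilistic automata and partially observed decision processes are undecidable [9, 12]. The total variation distance between hidden Markov models can be irrational [4], and Kiefer [7] proved its threshold problem undecidable, using a sum of the same shape as (2). The deduction of Corollary 2(a) follows that pattern. The simulation of signed matrices by stochastic ones goes back to Turakainen [13].

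In those problems the automaton is part of the input and the order of the observations is imposed. Here the text is uniform and the algorithm may read anywhere. The main work is to force a reading order, and to do so exactly, because the terms of (2) are exponentially small.

Section 2 introduces a reading game and a strategy for it. Section 3 computes the cost of this strategy, and Section 4 proves that it is optimal. Section 5 turns the game into a dictionary.

## 2. A reading game

### 2.1. The rules

Fix a set $A$ of size $k$ with a distinguished element $o$, and an integer $\ell\ge2$. Put $L=\ell^2$.

A *chain* consists of *layers* $1,\dots,N$ of independent uniform letters. Each layer contains a *block* of $L$ letters for every $a\in A$, and two further letters, the *switches* $+$ and $-$. In the last layer, the blocks may have any lengths between $\ell$ and $L$. Blocks and switches are called *sources*.

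A block is *null* if all its letters are zero. The *outcome* of any other block is the index of its first nonzero letter. The outcome of a switch is $0$ if its letter is zero, and $1$ otherwise. For each $t<N$ we are given a table $\pi_t$ with values in $A$, such that
$$\pi_t(x,j)=o\quad\text{if and only if $j$ is odd.}\tag{3}$$
A source $x$ of layer $t$ with outcome $j$ *points* to the block $\pi_t(x,j)$ of layer $t+1$.

Put $F_t=1$ if no block of layer $t$ is null and every source of layer $t$ points to a null block. Otherwise put $F_t=0$. We say that *link $t$ is settled* when either $F_t=0$ for all values of the unread letters, or layers $t$ and $t+1$ have been read entirely. The aim is to settle all links with the least expected number of reads.

Any interval of layers is again a chain. We will often restrict a strategy to some of the letters, simulating the others with private coins. The resulting randomised strategy cannot beat the best deterministic one. In particular, optimal costs add for games on disjoint sets of letters.

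### 2.2. Scores and witnesses

Put $\mu=s/(s-1)\in(1,2]$. A *hit* is a read of a switch, or a read of a block letter that turns out to be nonzero. A block is *marked* once it has been hit. A source is *untouched* if none of its letters has been read.

The *score* counts $1$ for each hit on a switch and $\mu$ for each hit on a block. A new letter is nonzero with probability $1/\mu$. So, on any fixed set of letters, the expected score equals the expected number of reads (Wald's identity). This remains true conditionally on the letters outside the set.

A block is *regular* if it contains two consecutive nonzero letters.

**Lemma 4.** *Suppose that link $t$ is settled, that $F_t=0$, and that no block of layer $t$ is null. Then some source of layer $t$, called a witness, points to a marked block for every completion of its unread letters in which it has an outcome.*

*If the witness has two possible outcomes of opposite parity, then layer $t+1$ has two marked blocks. This happens in particular if the witness is an unread switch or an unmarked regular block.*

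*Proof.* We have $F_t=0$ for every completion. If there were no witness, we could complete each source of layer $t$ so that it points to an unmarked block, and fill the unread letters of layer $t+1$ with zeros. This would give $F_t=1$.

The second assertion follows from (3). In an unmarked regular block, two consecutive letters are unread and all letters read are zero, so two consecutive outcomes are possible. ∎

The hypothesis $F_t=0$ holds whenever a switch points to a non-null block, and hence whenever layer $t+1$ has no null block.

### 2.3. The canonical strategy

The strategy moves through two kinds of states.

- In the *open state at $t$*, the layers from $t$ on are untouched, and only the links from $t$ on remain.
- In the *pointed state $(t;x,j;i)$*, only the links from $t-1$ on remain. In layer $t-1$, only the source $x$ has been touched, and it has been read from left to right until its outcome $j$ appeared. In layer $t$, the first $i<L$ letters of the block $b=\pi_{t-1}(x,j)$ have been read and are zero. All other letters from layer $t$ on are unread. When $t=N$ we only use $i=0$.

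In an open state at $t<N$, the strategy reads a switch, choosing the one with the smaller expected total cost. This leads to a pointed state at $t+1$. In the open state at $N$ it stops.

In a pointed state at $t<N$, it reads the next letter of $b$.

- If the letter is nonzero, link $t-1$ is settled and the new state is $(t+1;b,i+1;0)$.
- If it is zero and $i+1<L$, the new state is $(t;x,j;i+1)$.
- If it is zero and $i+1=L$, then $b$ is null and link $t$ is settled. Two games on disjoint letters remain: the open state at $t+1$, and the *repair game* of settling link $t-1$. The strategy plays the repair game optimally, at expected cost $R_{t-1}(x,j)$, and continues from the open state.

In a pointed state at $N$, a single link remains. The strategy settles it optimally, at expected cost $B(x,j)$.

The numbers $R$ and $B$ are rational and can be computed by exhaustive search. We will need only their symmetries and some estimates.

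**Proposition 5.** *If $\ell$ exceeds a computable threshold depending only on $s$ and $k$, the canonical strategy is optimal from every open or pointed state of every chain.*

The idea is that each nonzero letter found by this strategy serves twice: it settles one link, and it tells where to look for the next. A letter read ahead of time is wasted with probability bounded away from zero.

## 3. The upper bound

Put $p_j=(s-1)s^{-j}$. Let $W_t$ be the cost of the canonical strategy from the open state at $t$, and $U_t(x,j)$ its cost from $(t;x,j;0)$. Then $W_N=0$ and $U_N=B$. For $t<N$,
$$V_t(b):=\mu(1-s^{-L})+s^{-L}W_{t+1}+\sum_{j=1}^Lp_j\,U_{t+1}(b,j),\tag{4}$$
$$U_t(x,j)=V_t(\pi_{t-1}(x,j))+s^{-L}R_{t-1}(x,j)\qquad(t\ge2),\tag{5}$$
$$W_t=\min_{\sigma=\pm}W_t^\sigma,\qquad W_t^\sigma:=1+\tfrac1s\,U_{t+1}(\sigma,0)+\bigl(1-\tfrac1s\bigr)U_{t+1}(\sigma,1).\tag{6}$$

Set $V_N(b)=\mu$. Let $v[t,r]$ be the value of $V_t(o)$ in the chain formed by layers $t,\dots,r$. Thus $v[t,t]=\mu$. An empty interval has $v=0$.

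Put $\varepsilon=L(3/4)^{\ell/2}$, and take $\ell$ large enough that $\varepsilon\le1$. In Sections 3 and 4, the constants in $\mathcal O(\cdot)$ are computable functions of $s$ and $k$ alone. In particular, they do not depend on $N$. A layer has $\mathcal O(L)$ letters. An untouched block is irregular with probability $\mathcal O(\varepsilon/L)$, and null blocks are irregular.

**Lemma 6.** *For all admissible indices,*

*(i) $U_t(x,j)=v[t,N]+\mathcal O(\varepsilon)$;*

*(ii) $W_t=1+v[t+1,N]+\mathcal O(\varepsilon)$ for $t<N$;*

*(iii) $v[t,N]=v[t,r]+v[r+1,N]+\mathcal O(\varepsilon)$ for $t\le r\le N$.*

*Proof.* First, $B=\mu+\mathcal O(\varepsilon)$. For the upper bound, read the block pointed to until a hit occurs, and read both layers entirely if it is null. For the lower bound, Lemma 4 gives a marked block unless some block is null.

Since $R=\mathcal O(L)$, it follows that $U_t(x,j)=V_t(\pi_{t-1}(x,j))+\mathcal O(\varepsilon)$ for all $2\le t\le N$. Let $\Delta_t=\max_{b,b'}|V_t(b)-V_t(b')|$. Odd outcomes always point to $o$, and even outcomes have total probability at most $1/2$. So (4) gives $\Delta_t\le\Delta_{t+1}/2+\mathcal O(\varepsilon)$, with $\Delta_N=0$. This proves (i), and (ii) follows from (6).

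Put $E_t=W_t-v[t,N]$. By (4) and (i),
$$v[t,N]=\mu+v[t+1,N]+s^{-L}E_{t+1}+\mathcal O(\varepsilon).$$
With (ii), this gives $E_t=1-\mu-s^{-L}E_{t+1}+\mathcal O(\varepsilon)$. As $E_N=-\mu$, all the $E_t$ are $\mathcal O(1)$. This proves (iii) for $r=t$.

For $t<r<N$, compare the chain with its truncation after layer $r$, whose values we denote with primes. We have
$$U_r-U'_r=v[r+1,N]+\mathcal O(\varepsilon),\qquad W_r-W'_r=v[r+1,N]+\mathcal O(1).$$
The second difference enters (4) with weight $s^{-L}$. So, at layer $r-1$, all the differences $V-V'$, $U-U'$ and $W-W'$ lie in an interval $v[r+1,N]\pm\mathcal O(\varepsilon)$. At earlier layers, the recursions take averages and minima and add the same constants in both chains. All differences therefore stay in this same interval. ∎

## 4. The lower bound

In this section we prove Proposition 5. Errors of order $\varepsilon$ must not accumulate along the chain. We ensure this by proving, in one induction, exact optimality and an approximate bound for an auxiliary game.

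### 4.1. Reduction to shorter chains

In the *entry game* on untouched layers $t,\dots,r$, the player must settle the links between them. In addition, the player must either mark a block of layer $t$ or read that whole layer. Let $g[t,r]$ be the optimal expected cost.

**Lemma 7.** *Consider a strategy that starts with layers $t,\dots,r$ untouched and settles links $t-1,\dots,r-1$. Suppose that layer $t-1$ contains a null block with probability $\mathcal O(\varepsilon/L)$. Then the expected cost of the strategy in layers $t,\dots,r$ is at least $g[t,r]-\mathcal O(\varepsilon)$.*

*Proof.* Restrict the strategy to these layers. If it ends with no marked block in layer $t$, read all of that layer. By Lemma 4, this happens only when layer $t-1$ or $t$ has a null block, so it adds $\mathcal O(\varepsilon)$ to the expected cost. ∎

### 4.2. The price of reading ahead

Put $\gamma=s^{-2k-5}$.

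**Lemma 8.** *Consider a strategy that settles link $t-1$ and whose first read is a letter $e$ of the untouched layer $t$. Suppose that all sources of layer $t-1$ are untouched, with the possible exception of one block. The content of this block is fixed and non-null, and does not point to a block containing $e$.*

*Then layer $t$ receives at least two hits with probability at least $\gamma-\mathcal O(\varepsilon)$, and the expected cost in layer $t$ is at least $\mu+\gamma-\mathcal O(\varepsilon)$.*

*Proof.* Outside an event of probability $\mathcal O(\varepsilon)$, Lemma 4 gives a marked block of layer $t$ to which some source points. If $e$ is a switch, this is already a second hit.

Suppose that $e$ lies in a block $b'$. Each untouched source of layer $t-1$ has an odd and an even outcome of probability at least $s^{-2}$ each, and one of them points away from $b'$. Hence, with probability at least $\frac12s^{-2(k+2)}\ge\gamma$, the letter $e$ is nonzero and no source points to $b'$. Two blocks are then marked. The bound on the cost follows by computing the score. ∎

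### 4.3. The induction

We prove the following statements by induction on $N$, for a constant $\Gamma$ chosen below and all large enough $\ell$.

- **(A)** The canonical strategy is optimal from all open and pointed states.
- **(B)** From the open state at $1$, a strategy that first reads a block letter of layer $1$ costs at least $W_1+\gamma/(2s)$.
- **(C)** $g[1,N]\ge v[1,N]-\Gamma\varepsilon$.

For $N=1$, (A) and (B) are trivial. In the entry game a block gets marked unless all blocks are null, so (C) holds if $\Gamma$ is large enough.

Let $N\ge2$, and write $\eta$ for any quantity that is $\mathcal O((\Gamma+1)\varepsilon)$. Write $\mathrm{cost}[t,r]$ for the expected number of reads of a given strategy in layers $t,\dots,r$. For $t\ge2$, under the hypotheses of Lemma 7, the induction hypothesis gives
$$\mathrm{cost}[t,r]\ge v[t,r]-\Gamma\varepsilon-\mathcal O(\varepsilon).\tag{7}$$
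Suppose moreover that the strategy settles all later links, that its first read lies in a layer $r\ge t$, and that Lemma 8 applies there. Split the cost into layers $t,\dots,r-1$, layer $r$, and layers $r+1,\dots,N$. By (7) and Lemmas 6(iii) and 8,
$$\mathrm{cost}[t,N]\ge v[t,N]+\gamma-\eta.\tag{8}$$

**Step 1: pointed states.** Only the states $(2;x,j;i)$ with $N\ge3$ need a proof. We use decreasing induction on $i$. After a canonical first read, the canonical continuation is optimal by the two induction hypotheses. So it suffices to show that any other first read $e$ is worse than the canonical strategy.

Let $b=\pi_1(x,j)$, and let $y$ be the content of this block of layer $2$. It is null with probability $z=s^{i-L}\le1/s$. By Lemma 6, the canonical cost is
$$z\bigl(R_1(x,j)+W_3\bigr)+(1-z)\bigl(\mu+v[3,N]\bigr)+\mathcal O(\varepsilon).\tag{9}$$

We bound the expected score of the competing strategy conditionally on $y$.

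- If $y$ is null, its reads outside $b$ in layers $1,2$ solve the repair game, and its reads in later layers solve the open state at $3$. The conditional score is at least $R_1(x,j)+W_3$.
- If $y$ is not null, Lemma 4 gives an expected score of at least $\mu-\mathcal O(\varepsilon)$ in layer $2$, and (7) applies to the later layers. The conditional score is at least $\mu+v[3,N]-\eta$.

These bounds match (9) up to $\eta$. We now find an excess over them, according to the position of $e$. When counting hits, we discard the event, of probability $\mathcal O(\varepsilon)$, that a block of the first three layers other than $x$ and $b$ is irregular.

*Case 1: $e$ is in layer $1$ or $2$, outside $b$.* With probability at least $1/4$, $y$ is not null and $e$ is a hit. We claim that layers $1,2$ then have score at least $\mu+1$. This is clear if $b$ gets marked. Otherwise the witness of link $1$ is not $x$. Then layer $2$ has a marked block, and either the witness has been hit or layer $2$ has a second marked block. The excess is at least $1/4-\eta$.

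*Case 2: $e$ is in $b$, beyond position $i+1$.* With probability at least $1/8$, the letters of $y$ at $i+1$, at $i+2$ and at $e$ are all nonzero. For such $y$, we claim that layers $2,3$ have score at least $2\mu+1$.

Otherwise their only hits are $e$ and one block hit in layer $3$. By Lemma 4, the witness of link $2$ must then be $b$. But position $i+1$ is unread, and position $i+2$ is unread or equal to $e$. Both outcomes $i+1$ and $i+2$ are thus still possible, which contradicts Lemma 4.

For these $y$, apply (7) to layers $4,\dots,N$. The excess is at least $1/8-\eta$.

*Case 3: $e$ is in a layer $r\ge3$.* Inequality (8) with $t=3$ gives a conditional excess $\gamma-\eta$ for every non-null $y$, unless $r=3$ and $y$ points to the block containing $e$.

If $i\le L-2$, the outcomes $i+1$ and $i+2$ point to different blocks, and each has probability at least $s^{-2}$. If $i=L-1$, the outcome $L$ has probability at least $1/2$. So the excess is at least $\gamma s^{-2}-\eta$, except when $i=L-1$ and $e$ lies in the block $\pi_2(b,L)$ of layer $3$.

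In this last situation, $y$ is null with probability $1/s$. The strategy then begins the open state at $3$ with a block letter of layer $3$. By (B) for the shorter chain, the excess is at least $\gamma/(2s^2)-\eta$.

In every case the excess is positive once $\eta$ is small enough.

**Step 2: the open state at $1$.** If the first read is a switch $\sigma$ of layer $1$, the best cost is $W_1^\sigma$ by Step 1. Consider any other first read $e$. By Lemma 6, $W_1=1+\mu+v[3,N]+\mathcal O(\varepsilon)$.

Assume that all blocks of layers $1,2$ are regular. By Lemma 4, layer $2$ has a marked block, and there is a further hit, either on the witness or in a second block of layer $2$. So the score in these two layers is at least $\mu+1$. It is at least $2\mu$ unless the only further hit is on a switch of layer $1$. Note that $\mu-1>1/s$.

If $e$ is a block letter of layer $1$, the score is therefore at least $2\mu$ with probability at least $1/2-\mathcal O(\varepsilon)$. If $e$ is in layer $2$, the same holds with probability at least $\gamma-\mathcal O(\varepsilon)$, by Lemma 8. In both cases, apply (7) to layers $3,\dots,N$. If $e$ is in a later layer, apply (8) with $t=3$ instead.

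In all cases the cost is at least $W_1+\gamma/s-\eta$. This proves (A) and (B).

**Step 3: the entry game.** Let $e$ be the first read of an optimal strategy. Its expected score in layer $1$ is at least $\mu-\mathcal O(\varepsilon)$, and (7) applies to layers $2,\dots,N$. In three cases there is an excess:

- If $e$ is in a layer $r\ge2$, use (C) on layers $1,\dots,r-1$, and (8) with $t=r$.
- If $e$ is a switch of layer $1$, the score in that layer increases by $1$.
- If $e$ is in a block of layer $1$ but is not its first letter, repeat Case 2 with $i=0$, on layers $1,2$.

In these cases the cost is at least $v[1,N]+\gamma-\eta\ge v[1,N]$.

It remains to treat the first letter of a block $a$ of layer $1$. With probability $1-1/s$ it is nonzero, and the state becomes $(2;a,1;0)$. By Step 1 and Lemma 6, the remaining cost is then $v[2,N]+\mathcal O(\varepsilon)$, with a constant independent of $\Gamma$. With probability $1/s$ it is zero, and by (7) the remaining cost is at least $\mu+v[2,N]-\Gamma\varepsilon-\mathcal O(\varepsilon)$. Since $1+\mu/s=\mu$, we obtain
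$$g[1,N]\ge v[1,N]-\Gamma\varepsilon/s-\Gamma_0\varepsilon,$$
where $\Gamma_0$ depends only on $s$ and $k$.

Choose $\Gamma\ge2\Gamma_0$, large enough for the case $N=1$. Then choose $\ell$ so large that all the errors $\eta$ above are smaller than $\gamma/(4s^2)$ in absolute value. Neither choice depends on $N$. This proves (C), and completes the proof of Proposition 5. ∎

## 5. The dictionary

### 5.1. Matrix products as differences of costs

We now choose the tables. For $1\le\tau\le K$, write row $i$ of the matrix $s^\tau M_\tau$ as a sum of signed unit vectors, and number the summands $1,2,\dots$. Let $\rho\ge1$ bound the number of summands in every row. Take
$$A=\{o,o'\}\cup\bigl(\{1,\dots,d\}\times\{1,\dots,\rho\}\times\{+,-\}\bigr),$$
and let $\ell$ be large, with $L\ge4\rho$.

Every layer has a *type* in $\{1,\dots,K+4\}$. We call the last four types *start*, *out*, *test* and *end*. The table $\pi_t$ depends only on the type of layer $t$. It sends odd outcomes to $o$ and even outcomes to $o'$, with the following exceptions.

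- **Type start.** The switch $\sigma$ with outcome $0$ points to $(1,1,\sigma)$.
- **Type $\tau\le K$.** Suppose that summand number $f'$ of row $i$ is the $i'$-th unit vector, with sign $\sigma'$. Then the block $(i,f,\sigma)$ with outcome $2(\rho+f'-f)$ points to $(i',f',\sigma\sigma')$.
- **Type out.** The block $(d,f,\sigma)$ with outcome $2(\rho+1-f)$ points to $(d,1,\sigma)$.
- **Type test.** The block $(d,1,+)$ with outcome $2$ points to $(d,1,+)$.

Condition (3) holds. All blocks have length $L$, except for the block $(d,1,+)$ in a layer of type *end*, which has length $\ell$.

A chain is *complete*, with label $u\in\{1,\dots,K\}^*$, if its sequence of types is
$$\textit{start},\ u_1,\ \dots,\ u_{|u|},\ \textit{out},\ \textit{test},\ \textit{end}.$$
A pair of types is *admissible* if it occurs consecutively in some complete chain. We only consider chains in which all consecutive pairs are admissible.

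**Lemma 9.** *For $\ell$ large enough, there is a computable rational $\kappa>0$ with the following property. At the first layer of a complete chain with label $u$,*
$$W_1^+-W_1^-=\frac{\kappa}{s}\,\omega^{|u|+1}\,s^{u_1+\dots+u_{|u|}}\,h(u),\qquad\omega=(s-1)s^{-2\rho}.\tag{10}$$
*At every other open state with $t<N$, in any chain, $W_t^+=W_t^-$.*

*Proof.* In a layer not of type *start*, the two switches have the same table and are interchangeable. Next, let $\iota$ exchange the two switches, reverse the sign of each block $(i,f,\sigma)$, and fix $o$ and $o'$. It is a symmetry of every link except the link from *test* to *end*. Since *start* can only be the first type of a chain, these two remarks prove the last assertion.

In a complete chain, put $\delta_t(a)=V_t(a)-V_t(\iota a)$. For $t\le N-2$, symmetry gives $R_t(x,j)=R_t(\iota x,j)$. So the unknown repair costs cancel in (4)–(6), and
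$$W_1^+-W_1^-=\tfrac1s\,\delta_2(1,1,+),\qquad\delta_t(a)=\sum_jp_j\,\delta_{t+1}(\pi_t(a,j))\quad(2\le t\le N-2).$$
Also $\delta_t(o)=\delta_t(o')=0$. Define $\kappa=\delta_{N-1}(d,1,+)$. This number depends only on the last link, and $\delta_{N-1}(d,1,\sigma)=\sigma\kappa$.

Expand $\delta_2(1,1,+)$ along paths. The paths avoiding $o$ and $o'$ correspond, with their signs, to the terms in the expansion of the $(1,d)$ entry of $\prod_t s^{u_t}M_{u_t}$. Each has $|u|+1$ steps, and its index $f$ starts and ends at $1$. Its outcomes therefore sum to $2\rho(|u|+1)$, and its probability is $\omega^{|u|+1}$. This proves (10).

It remains to show that $\kappa>0$. By (4),
$$\kappa=\sum_jp_j\,\bigl[B((d,1,+),j)-B((d,1,-),j)\bigr].$$
Put $\varepsilon'=L(3/4)^{L/2}$. In the game defining $B(x,j)$, all untouched blocks of length $L$ are regular, except with probability $\mathcal O(\varepsilon')$. The switches point to such blocks, so Lemma 4 then applies and the score is at least $\mu$. If $x$ points to a block of length $L$, the upper bound in the proof of Lemma 6 now gives $B(x,j)=\mu+\mathcal O(\varepsilon')$.

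Only the pair $(x,j)=((d,1,+),2)$ points to the short block. With probability $s^{-\ell}$ that block is null. The witness is then not $x$, and Lemma 4 gives a score of at least $\mu+1$. Hence
$$\kappa\ge p_2\,s^{-\ell}-\mathcal O(\varepsilon').$$
This is positive for large $\ell$, since $L=\ell^2$. ∎

### 5.2. Reduction from texts to chains

Let $n_\tau$ be the number of letters in a layer of type $\tau$, and fix an order on these letters. Let $m\ge2\max_\tau n_\tau+2K+13$.

The dictionary $D$ consists of $0^m$ and of all the words
$$0^m\,\bullet\,y\,\bullet\,0^{m+\tau}\,\bullet\,y'\,\bullet\,0^{m+\tau'}\,\bullet\tag{11}$$
in which

- $(\tau,\tau')$ is admissible,
- each $\bullet$ is an arbitrary nonzero letter,
- $y$ and $y'$ are contents of layers of types $\tau$ and $\tau'$ for which the link between them has $F=1$.

All lengths lie between $m$ and $4m$.

In a text, a *long run* is a maximal run of at least $m$ zeros. A *gap* is the stretch between two consecutive long runs. Its first and last letters, its *borders*, are nonzero. If a gap has length at most $m$, its other positions are called *slots*.

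Changing the letters in slots does not change the long runs. So, given the set of slots and all letters outside it, the letters in the slots are independent and uniform.

A *frame* of type $\tau$ is a gap with exactly $n_\tau$ slots, followed by exactly $m+\tau$ zeros and then a nonzero letter. We regard its slots as a layer of type $\tau$. Link two frames if they occupy consecutive gaps and their pair of types is admissible. The frames then fall into maximal chains, which are determined by the long runs. The occurrences of the words (11) correspond exactly to the links with $F=1$.

We search for $0^m$ by the Boyer–Moore rule [2], never reading a letter twice. Let $q$ be the position of the last nonzero letter found, initially $0$. While $q+m\le n$, do the following.

1. Inspect $q+m,\ q+m-1,\dots,q+1$ until a nonzero letter appears.
2. If none does, inspect $q+m+1,\ q+m+2,\dots$ until one appears, and stop if the text ends first.
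3. Move $q$ to the nonzero letter found.

Let $q_1<\dots<q_H$ be the positions found, and put $q_0=0$. This search finds all occurrences of $0^m$, and by Wald's identity its expected cost is $\mu\,\mathbb EH$.

**Proposition 10.** *We have*
$$C_n(D)=\mu\,\mathbb EH+\mathbb E\sum_{\text{maximal chains}}W_1.\tag{12}$$

*Proof.* Call a set of positions *piercing* if it carries only nonzero letters and meets every window of length $m$ that contains a nonzero letter. The nonzero letters read by any correct algorithm form a piercing set. Every nonzero letter adjacent to a long run belongs to every piercing set, because it is the only nonzero letter of some window.

*Upper bound.* The search for $0^m$ reads no slot. Indeed, consider a gap of length at most $m$, with borders at $i<i'$. Until $i$ is found we have $q+m<i$, so $i$ is found in step 2, with nothing beyond it read. The next position inspected is $i+m$, which lies in the following long run. The search then moves left and stops at $i'$.

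The search determines all frames, and it reads every long run together with the adjacent letters. It therefore remains only to settle the links, which the canonical strategy does at expected cost $W_1$ per chain.

*Lower bound.* Every piercing set has at least $H$ elements, because it meets each interval $(q_{j-1},q_j]$. To see this, use the window $(q_{j-1},q_{j-1}+m]$ if it contains $q_j$, and the window ending at $q_j$ otherwise.

A piercing set remains piercing after its slots are removed. Indeed, a window that contains a slot also contains a border of its gap, and the borders belong to the set. So every correct algorithm reads at least $H$ nonzero letters outside the slots.

By Wald's identity, the expected cost of the algorithm is $\mu$ times the expected number of nonzero letters it reads. Those outside the slots contribute at least $\mu\,\mathbb EH$. Now condition on the set of slots and the letters outside it. By Wald's identity again, the nonzero letters in slots contribute the expected number of slots read. These reads must settle every link, since otherwise the occurrences of the words (11) would be undetermined. By Proposition 5, they cost at least $W_1$ in each chain. ∎

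### 5.3. Proof of Theorem 1

Let $\mathcal A$ run the search for $0^m$ and play the canonical strategy in every chain, except that it always chooses the switch $+$.

Each move in a chain involves only the current frame and its two neighbours, and frames have bounded length. So the play can follow the search at a bounded distance, and $\mathcal A$ is a finite-state algorithm. Its rate $\theta$ is a computable rational number.

Since $q_{j+2}>q_j+m$, we have $H\le2n/m+1$. A given position is a slot with probability at most $ms^{-m}$. Therefore $\theta\le2\mu/m+ms^{-m}\le5/m$.

By Lemma 9 and Proposition 10, $\mathcal A$ exceeds the optimal cost only on complete chains, each of which contributes
$$W_1^+-W_1=\max\{W_1^+-W_1^-,0\}.$$
Complete chains are automatically maximal. Put $\nu=(1-1/s)^2s^{-m}$. Away from the ends of the text, a complete chain with label $u$ and types $\tau_1,\dots,\tau_N$ begins at a given position with probability
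$$\bigl(1-\tfrac1s\bigr)s^{-m}\prod_{t=1}^N\nu\,s^{-\tau_t}=c_1\,\nu^{|u|}\,s^{-(u_1+\dots+u_{|u|})},$$
where $c_1>0$ is a rational number independent of $u$.

Multiply by the positive part of (10), and sum over $u$ and over the positions. Dividing by $n$ and using monotone convergence, we get
$$\theta-\Psi(D)=\frac{c_1\kappa\,\omega}{s}\sum_u(\nu\omega)^{|u|}\max\{h(u),0\}.$$
This is (2), with $c=c_1\kappa\omega/s$ and $\lambda=\nu\omega$. Every step of the construction is effective. ∎

## Appendix. The certificate complexity is rational

We prove Proposition 3. Put $m=m_{\max}$. Say that a set of positions *decides* a placement of a word if it contains a mismatch of that placement or contains the whole placement. This property passes to supersets. A certificate is a set that decides all placements.

For $n\ge m$ and a set $J$ of positions among the last $m-1$ of $\xi_1\cdots\xi_n$, let $c_n(J)$ be the least size of a certificate for this prefix that contains $J$. Then
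$$0\le c_n(J)-c_n(\varnothing)\le m-1,\qquad c_{n+1}(J')=\min_T\bigl[c_n(T\setminus\{n+1\})+\mathbf 1_{n+1\in T}\bigr].$$
Here $T$ ranges over the subsets of the last $m$ positions that contain $J'$ and decide all placements ending at $n+1$.

Index positions from the right end of the prefix. The last $m-1$ letters, together with the vector $c_n(\cdot)-c_n(\varnothing)$, then form a finite Markov chain with rational transition probabilities. The increment $c_{n+1}(\varnothing)-c_n(\varnothing)$ is a function of its state and the new letter. Hence $\lim\mathbb E\,c_n(\varnothing)/n$ is rational and can be computed by linear algebra. ∎
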